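\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the poly-superharmonic property\\
for inequalities with nonlocal terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghergu, Miyamoto and Moroz proved that non-negative classical solutions of
$$
(-\Delta)^m u\geq \big(\Psi(|x|)*u^p\big)u^q\quad\mbox{ in }\R^N
$$
are poly-superharmonic if $p\geq 1$ or $p+q\geq 2$. We give a one-page proof
based on the mean value inequality with a smooth weight. It needs no radial
ODE analysis, no discussion of the parity of $m$ and no representation
formula. We also recover their Liouville and existence theorems for the
scalar inequality. A separate argument extends the poly-superharmonic property
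to all $p,q>0$.
\end{abstract}

\section{Introduction and the main results}

Let $N,m\geq 1$ be integers and $p,q>0$. This note deals with the two
inequalities
\begin{equation}\label{minus}
-(-\Delta)^m u\geq \big(\Psi(|x|)*u^p\big)u^q\quad\mbox{ in }\R^N
\end{equation}
and
\begin{equation}\label{plus}
(-\Delta)^m u\geq \big(\Psi(|x|)*u^p\big)u^q\quad\mbox{ in }\R^N,
\end{equation}
in the setting of Ghergu, Miyamoto and Moroz \cite{GMM}. Thus
$\Psi:(0,\infty)\to(0,\infty)$ is continuous and non-increasing,
$\Psi(|x|)\in L^1_{loc}(\R^N)$, and
\begin{equation}\label{Psi}
\lim_{r\to\infty}r^N\Psi(r)=\infty.
\end{equation}
The model kernel is $\Psi(r)=r^{-\alpha}$ with $0<\alpha<N$. We call
$u\in C^{2m}(\R^N)$ a non-negative solution if $u\geq 0$, the inequality holds
at every point, and
\begin{equation}\label{tail}
\int_{|y|>1}u^p(y)\Psi\Big(\frac{|y|}{2}\Big)dy<\infty.
\end{equation}
We work first in the range of exponents considered in \cite{GMM}, namely
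\begin{equation}\label{H}
p\geq 1\quad\mbox{ or }\quad p+q\geq 2.
\end{equation}

For \eqref{minus} we have the following statement. It is
\cite[Theorem 1.1]{GMM}, except that there $N>2m$ is required when $p+q<2$.

\begin{theorem}\label{t1}
Assume \eqref{H}. The only non-negative solution of \eqref{minus} is
$u\equiv 0$.
\end{theorem}

Our main purpose is to simplify the proof of the central result of that paper,
the poly-superharmonic property \cite[Theorem 1.2]{GMM}.

\begin{theorem}\label{t2}
Assume \eqref{H}. Every non-negative solution $u$ of \eqref{plus} satisfies
$$
(-\Delta)^j u\geq 0\quad\mbox{ in }\R^N\quad\mbox{ for all }1\leq j\leq m.
$$
\end{theorem}

Such results are usually proved by contradiction, see \cite{WX,CL}. One
supposes that some $(-\Delta)^ju$ is negative at a point, integrates the chain
of ODEs satisfied by the spherical averages about that point, and treats the
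two parities separately. Dai, Liu and Qin \cite[Theorem 1.1]{DLQ} used this
scheme for the equality case of \eqref{plus} with a power kernel and
$p\geq 1$. In \cite{GMM} it is combined with an integral estimate to cover
$p+q\geq 2$. The recent proofs in \cite[Section 2]{Le} and
\cite[Lemma 2.3]{WXY} follow the same scheme. A second route, available for
$N>2m$ and taken in \cite{NY}, goes through the representation theorem of
Caristi, D'Ambrosio and Mitidieri \cite{CDM}. The proof of Theorem \ref{t1} in
\cite{GMM} quotes that theorem in one case and a Liouville lemma from
\cite{NNPY} in the other.

We replace all of these arguments by one inequality. If $(-\Delta)^jv$ is
superharmonic and $\eta_R$ is a radial mollifier supported in $\overline B_R$,
then
$$
(-\Delta)^jv\;\geq\;\eta_R*(-\Delta)^jv\;=\;\big((-\Delta)^j\eta_R\big)*v .
$$
No derivative of $v$ appears on the right, so this side tends to zero as
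$R\to\infty$ whenever the averages of $|v|$ over $B_R$ do. Taking $v=u$ gives
Theorem \ref{t2}, and taking $v=-u$ gives Theorem \ref{t1}.

The simplification lies in this step. The decay of the averages is obtained as
in \cite{GMM}: from \eqref{tail} if $p\geq 1$, and from a shortened form of
the test function estimate \cite[Lemma 3.1]{GMM} if $p+q\geq 2$. Nor do we
claim that the resulting linear statement, Lemma \ref{sign}, is new. For
$N>2m$ it follows from \cite[Theorem 2.4]{CDM}, and related sign criteria
appear in \cite{Ngo,WXY}. D'Ambrosio \cite{DA} has recently obtained linear
Liouville theorems under an averaged vanishing condition; we know that work
only from its abstract.

We next turn to the Liouville theorem for \eqref{plus}.

\begin{theorem}\label{t3}
Assume \eqref{H} and let $u$ be a non-negative solution of \eqref{plus}.
\begin{enumerate}
\item[\rm (i)] If $N\leq 2m$, then $u\equiv 0$.
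\item[\rm (ii)] If $N>2m$, then $u\equiv 0$ in each of the following cases:
\begin{enumerate}
\item[\rm (ii1)] $\displaystyle\int_{|y|>1}|y|^{-p(N-2m)}\Psi(|y|)dy=\infty$;
\item[\rm (ii2)] $p+q>1$ and
$\displaystyle\limsup_{r\to\infty}r^{2N-(N-2m)(p+q)}\Psi(r)>0$;
\item[\rm (ii3)] $q>1$ and
$\displaystyle\limsup_{r\to\infty}r^{N-(N-2m)q}\Psi(r)>0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.3]{GMM}, where (i) is stated for $N\leq 2$. For
the equation with a power kernel and $p\geq1$, the dimensions
$3\leq N\leq 2m$ are covered in \cite{DLQ}. For power kernels we recover the
sharp result \cite[Theorem 1.4]{GMM}, which for $m=1$ is due to Moroz and
Van Schaftingen \cite{MV}. The corresponding integral inequality is studied in
\cite{GLMM}.

\begin{theorem}\label{t4}
Assume \eqref{H}, $N>2m$, $q>1$ and $\Psi(r)=r^{-\alpha}$ with $0<\alpha<N$.
Then \eqref{plus} has a non-negative solution $u\not\equiv0$ if and only if
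\begin{equation}\label{sharp}
\min\{p,q\}>\frac{N-\alpha}{N-2m}\quad\mbox{ and }\quad
p+q>\frac{2N-\alpha}{N-2m}.
\end{equation}
\end{theorem}

Our last result shows that \eqref{H} is superfluous. We have not found it in
the literature for $0<p<1$.

\begin{theorem}\label{t5}
Let $p>0$ and let $v\in C^{2m}(\R^N)$ satisfy $(-\Delta)^mv\geq 0$ in $\R^N$
and $\int_{B_R}|v|^p=o(R^N)$ as $R\to\infty$. Then $(-\Delta)^jv\geq 0$ in
$\R^N$ for all $0\leq j\leq m$. Moreover, Theorems \ref{t1}--\ref{t4} remain
true without the assumption \eqref{H}.
\end{theorem}

The whole proof of Theorems \ref{t1} and \ref{t2} is contained in Sections
\ref{s2} and \ref{s3}. Each later section proves one of the other theorems. We
do not discuss the systems treated in \cite{GMM}. Throughout, $c$ and $C$ are
positive constants independent of $R$, and $\fint$ denotes an average.

\section{Preliminaries}\label{s2}

Let $\eta(x)=c(1-|x|^2)_+^{2m+1}\in C^{2m}_c(\R^N)$, normalized by
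$\int\eta=1$, and put $\eta_R(x)=R^{-N}\eta(x/R)$. The spherical averages of a
superharmonic function do not exceed its value at the centre. Since $\eta_R$
is a radial probability density, for $w\in C^2(\R^N)$ we therefore have
\begin{equation}\label{mv}
-\Delta w\geq 0\ \mbox{ in }\R^N\quad\Longrightarrow\quad
w\geq \eta_R*w\ \mbox{ in }\R^N\ \mbox{ for all }R>0.
\end{equation}

\begin{lemma}\label{sign}
Let $v\in C^{2m}(\R^N)$ satisfy $(-\Delta)^mv\geq 0$ in $\R^N$ and
$\int_{B_R}|v|=o(R^N)$ as $R\to\infty$. Then $(-\Delta)^jv\geq 0$ in $\R^N$
for all $0\leq j\leq m$.
\end{lemma}

\begin{proof}
We use descending induction on $j$. Suppose that $0\leq j<m$ and
$(-\Delta)^{j+1}v\geq 0$, and fix $x\in\R^N$. By \eqref{mv} and integration by
parts,
$$
(-\Delta)^jv(x)\geq\big(\eta_R*(-\Delta)^jv\big)(x)
=\big(((-\Delta)^j\eta_R)*v\big)(x)
\geq-\frac{C}{R^{N+2j}}\int_{B_{R+|x|}}|v|.
$$
The right-hand side tends to zero as $R\to\infty$.
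\end{proof}

\section{Proof of Theorem \ref{t1} and Theorem \ref{t2}}\label{s3}

Let $u$ be a non-negative solution of \eqref{minus} or \eqref{plus}. We claim
that
\begin{equation}\label{avg}
\int_{B_R}u=o(R^N)\quad\mbox{ as }R\to\infty.
\end{equation}

\noindent{\bf Case 1:} $p\geq 1$. By the monotonicity of $\Psi$, \eqref{tail}
and \eqref{Psi},
\begin{equation}\label{avgp}
\int_{B_R}u^p\leq\int_{B_1}u^p+\frac{1}{\Psi(R/2)}
\int_{|y|>1}u^p(y)\Psi\Big(\frac{|y|}{2}\Big)dy=o(R^N),
\end{equation}
and \eqref{avg} follows from Jensen's inequality.

\medskip

\noindent{\bf Case 2:} $p+q\geq 2$. Each derivative of $\eta^2$ of order $2m$
is a polynomial times $(1-|x|^2)_+^{2m+2}$. Hence
$|\Delta^m(\eta^2)|\leq C\eta$, and so
$|\Delta^m(\eta_R^2)|\leq CR^{-N-2m}\eta_R$. Also, since $\Psi$ is
non-increasing,
\begin{equation}\label{conv}
\Psi(|x|)*u^p\geq\Psi(2R)\int_{B_R}u^p\quad\mbox{ in }B_R.
\end{equation}
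Put $A(R)=\int u\eta_R$. We use in turn Jensen's inequality, the
Cauchy--Schwarz inequality, \eqref{conv}, and the differential inequality
tested against $\eta_R^2$:
$$
\begin{aligned}
A(R)^{p+q}&\leq\Big(\int u^{\frac{p+q}{2}}\eta_R\Big)^2
\leq\int_{B_R}u^p\int u^q\eta_R^2
\leq\frac{1}{\Psi(2R)}\int\big(\Psi(|x|)*u^p\big)u^q\eta_R^2\\
&\leq\frac{1}{\Psi(2R)}\int u\,|\Delta^m(\eta_R^2)|
\leq\frac{C\,A(R)}{R^{N+2m}\Psi(2R)}.
\end{aligned}
$$
Thus $A(R)\to0$ by \eqref{Psi}. This gives \eqref{avg}, because
$\eta_R\geq cR^{-N}$ in $B_{R/2}$.

\medskip

If $u$ solves \eqref{plus}, Lemma \ref{sign} with $v=u$ yields Theorem
\ref{t2}. If $u$ solves \eqref{minus}, Lemma \ref{sign} with $v=-u$ and $j=0$
yields $u\leq0$, which proves Theorem \ref{t1}. \qed

\section{Proof of Theorem \ref{t3}}

The next lower bound is usually read off from the Riesz representation. It has
a direct proof in every dimension.

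\begin{lemma}\label{low}
If $u\in C^{2m}(\R^N)$ and $(-\Delta)^ju\geq 0$ in $\R^N$ for $0\leq j\leq m$,
then
$$
\inf_{B_R}u\geq cR^{2m-N}\int_{B_R}(-\Delta)^mu\quad\mbox{ for all }R>0.
$$
\end{lemma}

\begin{proof}
Let $w=(-\Delta)^ju$ with $0\leq j<m$, and let $x\in B_R$. By the divergence
theorem, and since $B_t(x)\supset B_R$ for $t\geq 2R$,
$$
w(x)\geq w(x)-\fint_{\partial B_{3R}(x)}w
=\int_0^{3R}\frac{t}{N}\fint_{B_t(x)}(-\Delta w)\,dy\,dt
\geq cR^2\fint_{B_R}(-\Delta w).
$$
Apply this successively for $j=0,1,\dots,m-1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t3} completed.}
Suppose $u\not\equiv0$ and put $I(R)=\int_{B_R}(-\Delta)^mu$. By \eqref{plus},
$I$ is non-decreasing and $I(R)\geq c$ for large $R$. Theorem \ref{t2} and
Lemma \ref{low} give
\begin{equation}\label{lower}
u\geq cR^{2m-N}I(R)\quad\mbox{ in }B_R.
\end{equation}
In particular $u(y)\geq c|y|^{2m-N}$ for large $|y|$. In case (i) this
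contradicts \eqref{avg}. In case (ii1) it contradicts \eqref{tail}, since
$\Psi(|y|/2)\geq\Psi(|y|)$.

For the other two cases we look at the mass of an annulus, as in
\cite[Section 7]{GMM}. For every $s>1$,
\begin{equation}\label{ann}
\frac{I(R)-I(R/2)}{I(R)^s}\to0\quad\mbox{ as }R\to\infty.
\end{equation}
Indeed, if $I$ is bounded the numerator tends to zero, and otherwise the
quotient is at most $I(R)^{1-s}\to0$. On the other hand, integrating
\eqref{plus} over $B_R\setminus B_{R/2}$ and using \eqref{conv} and
\eqref{lower}, we find
$$
I(R)-I(R/2)\geq cR^N\Psi(2R)\big(R^{2m-N}I(R)\big)^q\int_{B_R}u^p.
$$
By \eqref{lower} the last integral is at least $cR^N(R^{2m-N}I(R))^p$. For
large $R$ it is also at least $c$. Inserting these two bounds and using
\eqref{ann} with $s=p+q$ and $s=q$ respectively, we obtain
$$
R^{2N-(N-2m)(p+q)}\Psi(2R)\to0\ \mbox{ if }p+q>1,\qquad
R^{N-(N-2m)q}\Psi(2R)\to0\ \mbox{ if }q>1.
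$$
The first limit excludes (ii2) and the second excludes (ii3). \qed

\section{Proof of Theorem \ref{t4}}

The necessity of \eqref{sharp} is Theorem \ref{t3}(ii) with
$\Psi(r)=r^{-\alpha}$.

For the converse, write $\langle x\rangle=(1+|x|^2)^{1/2}$. We need the
standard estimate
\begin{equation}\label{riesz}
|x|^{-a}*\langle x\rangle^{-b}\leq C\langle x\rangle^{N-a-b}
\quad\mbox{ if }a,b\in(0,N)\mbox{ and }a+b>N.
\end{equation}
To see it, note that the left-hand side is bounded in $B_1$. For $x\neq0$ it
is at most $|x|^{-a}*|x|^{-b}$, which is finite and equals $C|x|^{N-a-b}$ by
scaling.

Assume \eqref{sharp}. We can choose $\kappa\in(0,N-2m)$ and $b$ such that
\begin{equation}\label{choice}
N-\alpha<b<\min\{N,\kappa p\}\quad\mbox{ and }\quad b+\kappa q>2N-\alpha.
\end{equation}
Indeed, with $b_0=\min\{N,(N-2m)p\}$, condition \eqref{sharp} says that
$b_0>N-\alpha$ and $b_0+(N-2m)q>2N-\alpha$. It is then enough to take $b$
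slightly below $b_0$, and afterwards $\kappa$ close to $N-2m$.

Let $\gamma|x|^{2m-N}$, $\gamma>0$, be the fundamental solution of
$(-\Delta)^m$ and set
$$
V=\gamma|x|^{2m-N}*\langle x\rangle^{-\kappa-2m}.
$$
By \eqref{riesz}, $0<V\leq C\langle x\rangle^{-\kappa}$. Every derivative of
$\langle x\rangle^{-\kappa-2m}$ is bounded by a multiple of this function, so
$V$ is smooth and $(-\Delta)^mV=\langle x\rangle^{-\kappa-2m}$. Since
$V^p\leq C\langle x\rangle^{-b}$ and $b+\alpha>N$, the function $V$ satisfies
\eqref{tail}. Finally, \eqref{riesz} and \eqref{choice} give
$$
\big(|x|^{-\alpha}*V^p\big)V^q\leq C\langle x\rangle^{N-\alpha-b-\kappa q}
\leq C\langle x\rangle^{-N}\leq C(-\Delta)^mV.
$$
As $p+q>1$, the function $u=\varepsilon V$ solves \eqref{plus} for small
$\varepsilon>0$. \qed

\section{Proof of Theorem \ref{t5}}

For $p<1$ we replace Jensen's inequality by a reverse H\"older inequality. It
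is modelled on the Hardy--Littlewood and Fefferman--Stein estimate for small
powers of harmonic functions \cite{FS}. The device of maximizing a weighted
quantity is borrowed from known proofs of that estimate; see \cite{Pav} and
its references. For iterated means of polyharmonic functions, see \cite{CLR}.

\begin{lemma}\label{rh}
Let $0<p<1$ and let $v\in C^{2m}(\R^N)$ satisfy $(-\Delta)^mv\geq0$ in $\R^N$.
Then
$$
\fint_{B_{R/2}}|v|\leq C\Big(\fint_{B_R}|v|^p\Big)^{1/p}
\quad\mbox{ for all }R>0,
$$
where $C=C(N,m,p)$.
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Put $F(t)=\int_{B_t}|v|$. All constants below
depend only on $N$, $m$ and $p$.

\medskip

\noindent{\bf Step 1:} For all $t,r>0$ we have
\begin{equation}\label{step}
F(t)\leq 2^m\big(F(t+2r)-F(t)\big)
+C\big(r^{-N}F(t+2r)\big)^{1-p}\int_{B_t}|v|^p.
\end{equation}

Let $Tw=w-\eta_{r/m}*w$. The operator $T$ commutes with $\Delta$ and, by
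\eqref{mv}, maps superharmonic functions to non-negative ones. By induction,
$T^k(-\Delta)^{m-k}v\geq0$ for $0\leq k\leq m$. In particular
$$
h:=T^mv\geq0.
$$
Expanding the power we get $T^mw=w-K*w$, where $K$ is radial, is supported in
$\overline B_r$, and satisfies $\int K=1$ and $|K|\leq Cr^{-N}$.

Let $\chi$ be the characteristic function of $B_{t+r}$. Then
$|T^m\chi|\leq2^m$, and $T^m\chi$ vanishes both in $B_t$ and outside
$B_{t+2r}$. Hence
\begin{equation}\label{mass}
\int_{B_t}h\leq\int\chi\,T^mv=\int v\,T^m\chi\leq2^m\big(F(t+2r)-F(t)\big).
\end{equation}
In $B_t$ we also have $|v-h|=|K*v|\leq\lambda:=Cr^{-N}F(t+2r)$, so that
$$
|v|\leq h+\min\{|v|,\lambda\}\leq h+\lambda^{1-p}|v|^p\quad\mbox{ in }B_t.
$$
Integrating this and using \eqref{mass} we obtain \eqref{step}.

\medskip

\noindent{\bf Step 2:} Choice of $t$ and $r$.

Let $a=N(1-p)/p$ and let $t$ maximize $(1-t)^aF(t)$ over $[0,1]$. We may
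assume that the maximum is positive, so $0<t<1$ and $F(t)>0$. Define
$\delta\in(0,1)$ by $(1-\delta)^{-a}=1+2^{-m-1}$ and take $2r=\delta(1-t)$. By
maximality,
$$
F(t+2r)\leq(1+2^{-m-1})F(t).
$$
The first term on the right of \eqref{step} is therefore at most $F(t)/2$, and
we deduce $r^{N(1-p)}F(t)^p\leq C\int_{B_1}|v|^p$. Consequently
\[
2^{-a}F(1/2)\leq(1-t)^aF(t)=(2/\delta)^ar^aF(t)
\leq C\Big(\int_{B_1}|v|^p\Big)^{1/p}.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{t5} completed.}
We have $\int_{B_R}|v|=o(R^N)$, by Jensen's inequality if $p\geq1$ and by
Lemma \ref{rh} if $p<1$. Lemma \ref{sign} then gives the first assertion.

Now let $u$ be a non-negative solution of \eqref{minus} or \eqref{plus}. The
estimate \eqref{avgp} holds for every $p>0$, so the above applies to $v=-u$ or
$v=u$ respectively and yields \eqref{avg}. In the proofs of Theorems
\ref{t1}--\ref{t4}, assumption \eqref{H} was used only to obtain \eqref{avg}.
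\qed

\end{document}
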